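\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[4D quasilinear wave equations with short pulse data]
{A short proof of global existence for 4D quasilinear wave equations with short pulse initial data}
\author{Claude}
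\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Xin and Yin proved that 4D quasilinear wave equations with the first null condition have
global smooth solutions for outgoing short pulse data. We derive their theorem from a single
energy inequality on the slices $t=\text{const}$. The proof uses four commutations with Minkowski
vector fields, a ghost weight, and Sobolev's inequality on dyadic shells. It needs no optical
function, no separate analysis of an initial time layer, and no Goursat problem. It also enlarges
the range of the pulse exponent from $0<\ve_0\le\frac7{144}$ to $0<\ve_0<\frac12$, and improves
the decay of the solution from $t^{-1/2}$ to $t^{-1}$.
\end{abstract}

\maketitle

\begin{quote}
{\bf Keywords:} Quasilinear wave equations, short pulse initial data, null condition,
ghost weight, global existence
\end{quote}

\tableofcontents

\section{Introduction}

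\subsection{Formulation of the problem and main result}

We study the quasilinear wave equation
\begin{equation}\label{eq}
g^{\al\beta}(\phi,\p\phi)\,\p^2_{\al\beta}\phi=0,\qquad (t,x)\in[1,\infty)\times\R^4,
\end{equation}
where $\p=(\p_0,\dots,\p_4)$, $\p_0=\p_t$, and repeated indices are summed. The coefficients are
smooth and symmetric, and are written as
\begin{equation}\label{g}
g^{\al\beta}(\phi,\p\phi)=m^{\al\beta}+g^{\al\beta,0}\phi+\tilde g^{\al\beta,\gamma}\p_\gamma\phi
+h^{\al\beta}(\phi,\p\phi),\qquad g^{00}=-1.
\end{equation}
Here $m=\operatorname{diag}(-1,1,1,1,1)$, the $g^{\al\beta,0}$ and $\tilde g^{\al\beta,\gamma}$ are
constants, and $h$ vanishes at the origin together with its gradient. The first null condition reads
\begin{equation}\label{null}
\tilde g^{\al\beta,\gamma}\xi_\al\xi_\beta\xi_\gamma=0
\qquad\text{whenever }\xi_0=-1,\ (\xi_1,\dots,\xi_4)\in\mathbb S^3 .
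\end{equation}

For small compactly supported data, \eqref{eq} is globally solvable even without \eqref{null};
see \cite{H1,Lin}. The null condition of Christodoulou \cite{C1} and Klainerman \cite{K2} becomes
relevant in four dimensions when the data are large. We consider the short pulses
\begin{equation}\label{data}
\phi|_{t=1}=\dl^{2-\ve_0/3}\phi_0\Big(\frac{r-1}\dl,\omega\Big),\qquad
\p_t\phi|_{t=1}=\dl^{1-\ve_0/3}\phi_1\Big(\frac{r-1}\dl,\omega\Big),
\end{equation}
where $r=|x|$, $\omega=x/r$, and $\phi_0,\phi_1\in C_0^\infty((-1,0)\times\mathbb S^3)$ may depend
on the small parameter $\dl$. They are subject to the outgoing constraint
\begin{equation}\label{out}
\big|(\p_t+\p_r)^k\Omega^p\p^q\phi(1,x)\big|\le M\dl^{2-\ve_0-|q|},
\qquad 0\le k\le2,\quad k+|p|+|q|\le5 .
\end{equation}
Here $\Omega^p$ is a product of $|p|$ rotations $\Omega_{ij}=x^i\p_j-x^j\p_i$, and higher time
derivatives at $t=1$ are computed from \eqref{eq}.

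Short pulses were introduced by Christodoulou \cite{C2}, and Klainerman and Rodnianski \cite{KR}
treated them by norms weighted with powers of $\dl$. Global solutions of semilinear wave equations
with such data are constructed in \cite{MPY,DDX,DWZ}. For quasilinear equations in two and three
dimensions, see \cite{DLY,DXY2} for global existence and \cite{MY,DXY3} for shock formation.
Zhang and Zhou \cite{ZZ} treat 3D equations with a purely quadratic null form by frequency localized
bilinear estimates, and discuss an application to short pulses.

For \eqref{eq}, Ding, Xin and Yin \cite[Theorem 1.1]{DXY} assumed \eqref{g}--\eqref{data} and the
bounds \eqref{out} for all $p,q$. They proved that for $0<\ve_0\le\frac7{144}$ and small $\dl$ there
is a global smooth solution, and that
\begin{equation}\label{old}
|\phi|\le C\dl^{(4-5\ve_0)/3}t^{-1/2},\qquad |\p\phi|\le C\dl^{1-\ve_0}t^{-3/2}
\end{equation}
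with $C$ independent of $\dl$ and $\ve_0$. Their proof, which is the only one we know, has three
stages. The first is a refined analysis of the layer $1\le t\le1+2\dl$. The second applies
Christodoulou's geometric method in a neighborhood of the light cone. The third solves a Goursat
problem inside the cone. We prove the following stronger statement directly.

\begin{theorem}\label{main}
Assume \eqref{g} and \eqref{null}, and fix $M>0$ and $0<\eta\le\frac16$. There are $\dl_0,C>0$,
depending only on $g$, $M$ and $\eta$, with the following property. If $0<\ve_0\le\frac12-2\eta$,
$0<\dl\le\dl_0$, and the data \eqref{data} satisfy \eqref{out}, then \eqref{eq} has a solution
$\phi\in C^\infty([1,\infty)\times\R^4)$ with these data, and
\begin{equation}\label{new}
|\phi|\le C\dl^{3/2-\ve_0-\eta}\,t^{-1},\qquad |\p\phi|\le C\dl^{1-\ve_0}t^{-3/2}.
\end{equation}
\end{theorem}

\begin{remark}
Take $\eta=\frac16$. Then every $\ve_0\in(0,\frac7{144}]$ is allowed, and
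$\dl^{4/3-\ve_0}t^{-1}\le\dl^{(4-5\ve_0)/3}t^{-1/2}$. Thus Theorem \ref{main} contains
\cite[Theorem 1.1]{DXY}, including the uniformity of $C$ in \eqref{old}. Smaller values of $\eta$
give every $\ve_0<\frac12$.
\end{remark}

\begin{remark}
The form \eqref{data} is used only through the fact that the data are smooth and supported in
$\{1-\dl\le r\le1\}$. All information about their size comes from \eqref{out}.
\end{remark}

The applications in \cite{DXY} extend accordingly. The potential equation of a Chaplygin gas has
the quadratic part $2\p_i\phi\,\p_i\p_t\phi-2\p_t\phi\,\Delta\phi$, which satisfies \eqref{null},
and the two membrane equations considered there have no quadratic part.

\begin{corollary}
Let $0<\ve_0<\frac12$. For small $\dl$, data satisfying \eqref{data} and \eqref{out} generate global
smooth solutions of the 4D potential equation for Chaplygin gases, and of the 4D relativistic and
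nonlinear membrane equations.
\end{corollary}

\subsection{Sketch of the proof of Theorem \ref{main}}

Let $H_i=t\p_i+x^i\p_t$ and $S=t\p_t+r\p_r$. We use two families of vector fields,
\begin{equation}\label{fam}
\cG=\{\dl\p_\al,\ \Omega_{ij},\ H_i,\ S\},\qquad
\cD=\{\dl\p_\al,\ \Omega_{ij},\ \dl H_i,\ \dl S\}.
\end{equation}
Let $E(t)$ be the $L^2$ norm of $\p\phi$ after at most two fields from each family have been
applied. The constraint \eqref{out} gives $E(1)\ls\dl^{3/2-\ve_0}$. We show that
$E(1)\ll\dl^{1+\eta}$ suffices for global existence.

The obstacle to using the flat vector fields is that \eqref{out} pays for only two fields from
$\cG$, while the Klainerman--Sobolev inequality in $\R^4$ asks for three. However, Sobolev's
embedding needs only $2+\eta$ derivatives. A third derivative can be taken from $\cD$ at the price
$\dl^{-1}$, so the missing fraction costs only $\dl^{-\eta}$.

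This leads to a product estimate, Proposition \ref{prod}, with the constant
$\dl^{-1-\eta}t^{-3/2}$. The estimate carries a weight $\rho$, square integrable in $t-r$, which
may be placed on either factor. Every nonlinear term has a factor that can absorb it:
\begin{itemize}
\item in $\phi\,\p^2\phi$, the factor $\phi$, by Hardy's inequality;
\item in the null form, the derivative tangent to the light cone, by the ghost weight flux;
\item in $h\,\p^2\phi$, the factor $h$, because it is quadratically small.
\end{itemize}
Gronwall's inequality then gives $E(t)\ls E(1)$.

The tools are classical. The vector fields, the rescaling to dyadic shells and the commutation of
null forms go back to Klainerman \cite{K1,K2}; see also \cite[Chapter 6]{H2}. The Hardy inequality
is Lindblad's \cite{Lin}, and the ghost weight is Alinhac's \cite{A}. Energies built from $\dl\p$,
$\Omega$ and at most two of $H_i,S$ appear in \cite[Section 3]{DXY} for $t\le1+2\dl$, and a
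$\dl$-dependent Sobolev inequality is used inside the cone in \cite[Section 12]{DXY}. What we add
is the norm $E$ and the product estimate that propagates it for all time. The only results quoted
without proof are the classical local theory, stated in Section \ref{s:data}, and the Sobolev
embedding and interpolation inequalities.

\subsection{Organization of the paper}

Section \ref{s:data} bounds the initial energy, and Section \ref{s:pre} collects elementary facts
about the vector fields. The product estimate is proved in Section \ref{s:prod}. Section
\ref{s:boot} estimates the coefficients under a bootstrap assumption. Section \ref{s:en} contains
the energy estimates, and Section \ref{s:end} completes the proof.

\subsection{Notations}

Greek indices run from $0$ to $4$ and the indices $i,j$ from $1$ to $4$. We assume $0<\dl<1$.
Constants in $\ls$, $\sim$ and $O(\cdot)$ depend only on $g$, $M$ and $\eta$. Set
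\[
L=\p_t+\p_r,\qquad \omega_0=-1,\qquad \omega_i=x^i/r,\qquad
Y_\al=\p_\al+\omega_\al\p_t\quad(\text{so that }Y_0=0).
\]
We write $\G f$, $Df$, $\Omega f$ and $Yf$ for the collections of derivatives of $f$ along all the
fields of $\cG$, $\cD$, $\{\Omega_{ij}\}$ and $\{Y_i\}$, respectively. Let $\cZ_{k,l}$ be the set
of products
\[
\G_1\cdots\G_{k'}D_1\cdots D_{l'},\qquad 0\le k'\le k,\quad 0\le l'\le l,
\]
with factors $\G_\nu\in\cG$ and $D_\nu\in\cD$. Put $|f|_{k,l}=\sum_{Z\in\cZ_{k,l}}|Zf|$.

The functions to be estimated are smooth and vanish for $r\ge t$. On $\{r\le t\}$ we use the weights
\[
\si=\dl+t-r,\qquad \la=\frac{\min\{\si,1\}}{\dl},\qquad
\rho=\frac{\min\{\si,1\}^{1+\eta}}{\si^{3/2}},\qquad \kappa=\dl^{-1-\eta}t^{-3/2}.
\]
Since $\dl\le\si\le2t$ and $1\le\la\le\si/\dl$, they satisfy
\begin{equation}\label{wt}
(t\si)^{-3/2}\la^{1+\eta}=\kappa\rho,\qquad \rho\le\min\{\si^{-1/2},\si^{-1}\},\qquad
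\la^\eta\si^{-1/2}\le\dl^{-1/2}.
\end{equation}
At a fixed time, $\|\cdot\|$ is the norm of $L^2(\R^4)$, and
\[
\|f\|_X=\big\||f|_{2,2}\big\|,\qquad \|f\|_{X_\rho}=\big\|\rho|f|_{2,2}\big\|,\qquad
\|f\|_{X(K)}=\big\||f|_{2,2}\big\|_{L^2(K)} .
\]
The energy and the flux of a solution are defined by
\[
E(t)=\|\p\phi\|_X,\qquad F(t)^2=\sum_{Z\in\cZ_{2,2}}\|\rho\,YZ\phi\|^2 .
\]

\section{The local solution and its initial energy}\label{s:data}

Multiply $g-m$ by a cutoff function equal to $1$ near $(\phi,\p\phi)=0$. We may then assume that
all derivatives of $g$ are bounded and that $\sum|g^{\al\beta}-m^{\al\beta}|\le\frac14$. This
preserves \eqref{g} and \eqref{null}. For small $\dl$ it does not affect \eqref{out}, and a solution
that obeys \eqref{new} solves the original equation.

For such coefficients the classical local theory gives the following; see
\cite[Theorem 6.4.11]{H2} and \cite[Chapter I]{So}. Smooth data supported in $\{r\le1\}$ generate a
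smooth solution on a maximal slab $[1,T^*)\times\R^4$. It vanishes for $r\ge t$. If $T^*<\infty$,
then $\sum_{|q|\le2}|\p^q\phi|$ is unbounded on this slab.

\begin{lemma}\label{init}
Under \eqref{data} and \eqref{out}, $E(1)\ls\dl^{3/2-\ve_0}$.
\end{lemma}

\begin{proof}
Call a coefficient admissible if it is a smooth function of $(t,x,\dl,\frac{t-r}\dl)$ for $x\ne0$.
Admissible coefficients are uniformly bounded on the shell $\{t=1,\ 1-\dl\le r\le1\}$. Since
$L(t-r)=\Omega(t-r)=0$, they remain admissible under $L$, $\Omega$ and $\dl\p$. The identities
\[
S=rL+\frac{t-r}{\dl}\,\dl\p_t,\qquad
H_i=t\omega_iL-\frac{t-r}\dl\,\omega_i\,\dl\p_t-\frac tr\,\omega_j\Omega_{ij}
\]
show that each field of $\cG$ is an admissible combination of $L$, $\Omega$ and $\dl\p$. The fields
of $\cD$, and all commutators among $L$, $\Omega$ and $\dl\p$, are admissible combinations of
$\Omega$ and $\dl\p$ alone.

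Hence, for $Z\in\cZ_{2,2}$, the operator $Z\,\dl\p$ is an admissible combination of the
$L^k\Omega^p(\dl\p)^q$ with $k\le2$ and $k+|p|+|q|\le5$. By \eqref{out},
$|\p\phi|_{2,2}\ls\dl^{1-\ve_0}$ on the shell, whose volume is $O(\dl)$.
\end{proof}

\begin{remark}
Although this is not needed below, explicit data satisfying \eqref{data} and \eqref{out} are
easy to give. Let $\phi$ have the same Cauchy data at $t=1$ as
\[
\Phi=\dl^{2-\ve_0/3}r^{-3/2}a\Big(\frac{r-t}\dl,\omega\Big),\qquad
a\in C_0^\infty((-1,0)\times\mathbb S^3).
\]
Write $f=\mathcal O(\dl^s)$ if $|\Omega^p(\dl\p)^qf|\le C_{p,q}\dl^s$ at $t=1$ for all $p,q$. When
$\Phi$ is inserted in \eqref{eq}, the linear term is
$r^{-2}(\Delta_{\mathbb S^3}-\frac34)\Phi=\mathcal O(\dl^{2-\ve_0/3})$. The quadratic terms are
$\mathcal O(\dl^{2-2\ve_0/3})$ by \eqref{null}, and the rest is $\mathcal O(\dl^{2-\ve_0})$.
Subtract this from the equation for $\phi$ and solve for $\p_t^2(\phi-\Phi)$. Induction on the
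number of time derivatives gives $\phi-\Phi=\mathcal O(\dl^{4-\ve_0})$. So both $\Phi$ and
$\phi-\Phi$ obey the bounds \eqref{out}.
\end{remark}

\section{Some preliminaries}\label{s:pre}

In this section a \emph{combination} is a linear combination with constant coefficients that are
bounded uniformly in $\dl$. The commutator of a field of $\cG$ with a field of $\cG\cup\cD$ is a
combination of fields of $\cG$. Therefore a product of at most $k$ fields of $\cG$ and at most $l$
fields of $\cD$, taken in any order, is a combination of elements of $\cZ_{k,l}$. The commutator of
$\p_\al$ with a field of $\cG\cup\cD$ is a combination of the $\p_\beta$. It follows that
\begin{equation}\label{comm}
|\p f|_{k,l}\sim\sum_{Z\in\cZ_{k,l}}|\p Zf|,\qquad |f|_{k+1,l}\sim|f|_{k,l}+|\G f|_{k,l}.
\end{equation}
We use these facts freely.

\begin{lemma}
If $f$ is smooth and vanishes for $r\ge t$, then
\begin{gather}
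t|Yf|\ls|\G f|\ls t|Yf|+\si|\p f|,\label{good}\\
\si|\p f|_{k,l}+|\Omega f|_{k,l}\ls\min\big\{|f|_{k+1,l},\ \la|f|_{k,l+1}\big\},\label{trade}\\
\big\|\si^{-1}|f|_{2,2}\big\|\ls\|\p f\|_X.\label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
From $(t^2-r^2)\p_t=tS-x^iH_i$ and $t\p_i=H_i-x^i\p_t$ we get $(t-r)|\p f|\ls|\G f|$. Since
$\dl\p_\al\in\cG$, this gives $\si|\p f|\ls|\G f|$. Now \eqref{good} follows from
\[
H_i=tY_i-(t-r)\omega_i\p_t,\qquad S=x^iY_i+(t-r)\p_t,\qquad \Omega_{ij}=x^iY_j-x^jY_i .
\]

Next, $\si|\p f|+|\Omega f|\ls\la|Df|$. Indeed, where $\si\le1$ we have $\si\p=\la\,\dl\p$, and
where $\si\ge1$ we have $|\G f|\le\dl^{-1}|Df|=\la|Df|$. Applying the bounds by $|\G f|$ and by
$\la|Df|$ to $Zf$, $Z\in\cZ_{k,l}$, proves \eqref{trade}.

Finally, $\p_r\si^{-1}=\si^{-2}$, so an integration by parts in $r$ gives
\[
\|\si^{-1}f\|^2=-\int\si^{-1}\Big(2f\p_rf+\frac3rf^2\Big)dx\le2\|\si^{-1}f\|\,\|\p_rf\| .
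\]
Applying this to $Zf$, $Z\in\cZ_{2,2}$, proves \eqref{hardy}.
\end{proof}

The definition of $Y$ gives
\begin{equation}\label{frame}
\p_\al f=-\omega_\al\p_tf+Y_\al f,\qquad
\p^2_{\al\beta}f=\omega_\al\omega_\beta\p_t^2f+O(|Y\p f|).
\end{equation}
A constant coefficient form $Q(u,v)=Q^{\al\beta\gamma}\p_\gamma u\,\p^2_{\al\beta}v$ is called
\emph{null} if its symbol $Q^{\al\beta\gamma}\xi_\al\xi_\beta\xi_\gamma$ vanishes on the cone
$m^{\al\beta}\xi_\al\xi_\beta=0$. By \eqref{frame} and \eqref{good}, a null form with bounded
coefficients satisfies
\begin{equation}\label{nf}
|Q(u,v)|\ls t^{-1}\big(|\G u|\,|\p^2v|+|\p u|\,|\G\p v|\big).
\end{equation}

Let $V\in\cG\cup\cD$ and $\Box=m^{\al\beta}\p^2_{\al\beta}$. There are bounded constants
$c_\al^\beta$ and $c_V$ such that $[V,\p_\al]=c_\al^\beta\p_\beta$ and
\begin{equation}\label{leib}
(V+c_V)\Box=\Box V,\qquad VQ(u,v)=Q(Vu,v)+Q(u,Vv)+Q'(u,v).
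\end{equation}
The symbol of $Q'$ is the derivative of the symbol of $Q$ along
$c_\al^\beta\xi_\beta\,\p/\p\xi_\al$. By the first identity in \eqref{leib}, this field multiplies
$m^{\al\beta}\xi_\al\xi_\beta$ by $-c_V$, so it is tangent to the cone. Hence $Q'$ is null whenever
$Q$ is.

\section{$L^\infty$ estimates and the product estimate}\label{s:prod}

Fix $t\ge1$. The ball $\{r\le t\}$ is covered by the essentially disjoint cells
\[
K=\{x:\ \si_K/2\le\si\le\si_K\},\qquad \si_K=2^{-n}(t+\dl)\ge\dl,\quad n=0,1,\dots
\]
On $K$ the weights $\la$ and $\rho$ are comparable to their values $\la_K$ and $\rho_K$ at
$\si=\si_K$. We identify each cell with one of two fixed four-dimensional models:
\[
\begin{aligned}
&x=\si_Ky, &&|y|\le\tfrac12, &&\text{if }n=0,\\
&x=(t+\dl-\si_Ky)\,\omega,\quad &&(y,\omega)\in[\tfrac12,1]\times\mathbb S^3,\quad
&&\text{if }n\ge1.
\end{aligned}
\]
In both cases the Jacobian is comparable to the volume $|K|\sim t^3\si_K$. Let $\|u\|_s$ denote the
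$H^s$ norm of $u|_K$, computed on the model. Thus $\|u\|_{L^2(K)}\sim|K|^{1/2}\|u\|_0$.

On the models, $H^s\subset L^{4/(2-s)}$ for $0\le s<2$, and $H^s\subset L^\infty$ for $s>2$. By
H\"older's inequality,
\begin{equation}\label{holder}
\|u_1\cdots u_N\|_0\ls\prod_{\nu=1}^N\|u_\nu\|_{s_\nu}\qquad
\text{if }\ s_\nu\ge0,\quad s_\nu\ne2,\quad\sum_\nu(2-s_\nu)_+\le2 .
\end{equation}

\begin{lemma}
Let $0\le k,l\le2$ and $Z\in\cZ_{k,l}$. For every real $\theta\in[0,2-l]$,
\begin{align}
\|Zf\|_{2-k+\theta}&\ls\la_K^\theta|K|^{-1/2}\|f\|_{X(K)},\label{s1}\\
\si_K\|Z\p f\|_{1-k+\theta}&\ls\la_K^\theta|K|^{-1/2}\|f\|_{X(K)}
\qquad\text{if }1-k+\theta\ge0.\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $\theta$ is an integer. The derivatives of order at most $s$ of a function $u$
on the model are bounded by $\sum_{|q|+|p|\le s}\si^{|q|}|\p^q\Omega^pu|$. So in both inequalities
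at most $2-k+\theta$ operators $\si\p$ or $\Omega$ act on $f$ in addition to $Z$, with all powers of
$\si$ standing in front. Remove up to $2-k$ of them by the first bound in \eqref{trade}, and the
others by the second. The result is at most a constant times
$\la^\theta|f|_{2,l+\theta}\le\la^\theta|f|_{2,2}$, as required. The remaining values of $\theta$
follow from $\|u\|_{s+\tau}\ls\|u\|_s^{1-\tau}\|u\|_{s+1}^\tau$, $0<\tau<1$.
\end{proof}

Take $k=l=0$ and $\theta=\eta$ in \eqref{s1}. Since $H^{2+\eta}\subset L^\infty$,
\begin{equation}\label{KS}
\sup_K|f|\ls\la_K^\eta\,\si_K^{-1/2}t^{-3/2}\|f\|_{X(K)} .
\end{equation}
The next proposition is the main step of the proof. We abbreviate $[f]=|\p f|+\si^{-1}|f|$.

\begin{proposition}\label{prod}
Let $f$ and $u$ be smooth and vanish for $r\ge t$. Then, pointwise,
\begin{equation}\label{sup}
[f]\ls\kappa\min\big\{\rho\|f\|_X,\ \|f\|_{X_\rho}\big\}.
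\end{equation}
If $0\le k,l\le2$ and $(k,l)\ne(2,2)$, then
\begin{equation}\label{bil}
\big\||f|_{2-k,2-l}\,|\p u|_{k,l}\big\|\ls
\kappa\min\big\{\|f\|_{X_\rho}\|u\|_X,\ \|f\|_X\|u\|_{X_\rho}\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{s2} with $k=l=0$ and $\theta=1+\eta$, together with \eqref{KS} and \eqref{wt}. This gives
\[
\sup_K\,[f]\ls(t\si_K)^{-3/2}\la_K^{1+\eta}\|f\|_{X(K)}=\kappa\rho_K\|f\|_{X(K)},
\]
which implies \eqref{sup}.

To prove \eqref{bil}, let $Z_1\in\cZ_{2-k,2-l}$ and $Z_2\in\cZ_{k,l}$. Choose
\[
(\theta_1,\theta_2)=
\begin{cases}
(0,\,1+\eta)&\text{if }l=0,\\
(\eta,\,1)&\text{if }l=1,\\
(1+\eta,\,0)&\text{if }l=2,
\end{cases}
\qquad s_1=k+\theta_1,\qquad s_2=1-k+\theta_2 .
\]
Then $\theta_1\le l$, $\theta_2\le2-l$, $\theta_1+\theta_2=1+\eta$ and $s_1+s_2=2+\eta$. Also
$s_2\ge0$, because $k\le1$ when $l=2$. Hence \eqref{holder} applies; if one of the exponents equals
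$2$, we first lower it to $2-\eta$. With \eqref{s1}, \eqref{s2} and \eqref{wt} we obtain
\begin{align*}
\|Z_1f\,Z_2\p u\|_{L^2(K)}&\ls|K|^{1/2}\|Z_1f\|_{s_1}\|Z_2\p u\|_{s_2}\\
&\ls|K|^{-1/2}\si_K^{-1}\la_K^{1+\eta}\|f\|_{X(K)}\|u\|_{X(K)}
\ls\kappa\rho_K\|f\|_{X(K)}\|u\|_{X(K)} .
\end{align*}
Attach $\rho_K$ to either factor, square, and sum over the cells.
\end{proof}

\section{The bootstrap assumption and estimates of the coefficients}\label{s:boot}

By \eqref{hardy}, $\|\phi\|_{X(K)}\ls\si_KE$. Therefore \eqref{KS}, \eqref{sup} and \eqref{wt} give
\begin{equation}\label{decay}
|\phi|\ls\dl^{-\eta}t^{-1}E,\qquad |\p\phi|\ls\dl^{-1/2}t^{-3/2}E,\qquad
[\p\phi]\ls\kappa\rho E .
\end{equation}
We make one bootstrap assumption:
\begin{equation}\label{boot}
E(t)\le\dl^{1+\eta}.\tag{$\star$}
\end{equation}
The factors that will absorb the weight $\rho$ are
\[
b^{\al\beta}=g^{\al\beta,0}\phi+h^{\al\beta}(\phi,\p\phi),\qquad \psi=(\phi,\G\phi).
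\]
Note that $g^{\al\beta}=m^{\al\beta}+b^{\al\beta}+\tilde g^{\al\beta,\gamma}\p_\gamma\phi$. Put
\[
B(t)=\|b\|_{X_\rho}+t^{-1}\|\psi\|_{X_\rho}.
\]

\begin{lemma}\label{coef}
Under \eqref{boot}, $B\ls E+F$.
\end{lemma}

\begin{proof}
Since $\rho\si\le1$, \eqref{hardy} gives $\|\phi\|_{X_\rho}\ls E$. By \eqref{comm} and \eqref{good},
\[
|\psi|_{2,2}\ls|\phi|_{3,2}\ls|\phi|_{2,2}+\sum_{Z\in\cZ_{2,2}}\big(t|YZ\phi|+\si|\p Z\phi|\big).
\]
Hence $t^{-1}\|\psi\|_{X_\rho}\ls E+F$.

It remains to treat $h(U)$, where $U=(\phi,\p\phi)$. We have $|h(U)|\ls|U|^2$ and $|h'(U)|\ls|U|$,
and the higher derivatives of $h$ are bounded. By the chain rule, $|h(U)|_{2,2}$ is bounded by a
finite sum of products
\[
|Z_1U|\cdots|Z_NU|,\qquad 2\le N\le4,\quad Z_\nu\in\cZ_{k_\nu,l_\nu},\quad
\sum k_\nu=2,\quad\sum l_\nu\le2 .
\]
Number the factors so that $l_\nu\le1$ for $\nu\ge2$. Take $s_1=2-\max\{k_1,\eta\}$, and
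$s_\nu=2-k_\nu+\eta$ for $\nu\ge2$. These exponents are allowed in \eqref{holder}, because if
$k_1=0$ then some other $k_\nu$ is at least $1$. Apply \eqref{s1} with $\theta=0$ to the first factor
and with $\theta=\eta$ to the others. This gives
\[
\|h(U)\|_{X(K)}\ls\sum_{N=2}^4\Big(\la_K^\eta|K|^{-1/2}\|U\|_{X(K)}\Big)^{N-1}\|U\|_{X(K)} .
\]
Now $\|U\|_{X(K)}\ls(1+\si_K)E\ls tE$. By \eqref{wt} and \eqref{boot}, the expression in parentheses
is $\ls\dl^{-1/2}E\le\dl^{1/2}$. Since $\rho\le\dl^{-1/2}$, we conclude that
\[
\|h(U)\|_{X_\rho}\ls\dl^{1/2}\big(\|\phi\|_{X_\rho}+\|\p\phi\|_{X_\rho}\big)\ls E.\qedhere
\]
\end{proof}

\section{Energy estimates}\label{s:en}

\subsection{The linearized equation}

Let $P=g^{\al\beta}(\phi,\p\phi)\p^2_{\al\beta}$. Regard $\rho$ as a function of $\si>0$, and define
\[
w=1+\int_\si^\infty\rho(s)^2ds,\qquad e(v)=(\p_tv)^2+g^{ij}\p_iv\,\p_jv .
\]
Since $\int_0^\infty\rho^2ds=\frac1{2\eta}+\frac12$, we have $w\sim1$. Moreover
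$\p_\al w=\rho^2\omega_\al$ and $e(v)\sim|\p v|^2$.

\begin{lemma}\label{energy}
If $v$ is smooth and vanishes for $r\ge t$, then
\[
\frac d{dt}\int w\,e(v)\,dx+\|\rho Yv\|^2
\ls\big(\|Pv\|+\kappa B\|\p v\|+\kappa E\|\rho Yv\|\big)\|\p v\| .
\]
\end{lemma}

\begin{proof}
Multiplying $Pv$ by $-2w\p_tv$ and integrating by parts gives
\begin{equation}\label{id}
\frac d{dt}\int w\,e(v)\,dx=\int\big(\cR(wg)-2w\,\p_tv\,Pv\big)dx,
\end{equation}
where
\[
\cR(a)=\p_ta^{\al\beta}\,\p_\al v\,\p_\beta v-2\,\p_\al a^{\al\beta}\,\p_\beta v\,\p_tv .
\]
We treat the three parts of $g$ in turn. A direct computation gives
\[
\cR(wm)=-\rho^2\big((\p_tv)^2+2\p_tv\,\p_rv+|\nabla_xv|^2\big)=-\rho^2|Yv|^2 .
\]
Since $\rho^2\le\si^{-1}$, we have $|\cR(wb)|\ls[b]\,|\p v|^2$.

For the third part, \eqref{frame} gives
\[
\p_\al(w\p_\gamma\phi)=\omega_\al\omega_\gamma A+O\big(|Y\p\phi|+\rho^2|Y\phi|\big),\qquad
A=w\p_t^2\phi-\rho^2\p_t\phi .
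\]
Here $|A|\ls[\p\phi]$, and the error is $O(t^{-1}[\psi])$ by \eqref{good}. The contribution of the
main term to $\cR(w\tilde g\,\p\phi)$ is
\[
-A\,\tilde g^{\al\beta,\gamma}\omega_\gamma\,(\p_\al v+2\omega_\al\p_tv)\,\p_\beta v .
\]
Substitute $\p_\al v=-\omega_\al\p_tv+Y_\al v$. The term that does not contain $Yv$ vanishes by
\eqref{null}. Altogether,
\[
\big|\cR(wg)+\rho^2|Yv|^2\big|\ls\big([b]+t^{-1}[\psi]\big)|\p v|^2+[\p\phi]\,|Yv|\,|\p v| .
\]
By \eqref{sup}, $[b]+t^{-1}[\psi]\ls\kappa B$ and $[\p\phi]\ls\kappa\rho E$. Inserting these bounds
in \eqref{id} proves the lemma.
\end{proof}

\subsection{The error terms}

\begin{lemma}\label{error}
For every $Z\in\cZ_{2,2}$, $\|PZ\phi\|\ls\kappa BE$.
\end{lemma}

\begin{proof}
Write \eqref{eq} as $\Box\phi+b^{\al\beta}\p^2_{\al\beta}\phi+Q(\phi,\phi)=0$, where $Q$ is the null
form with coefficients $\tilde g^{\al\beta,\gamma}$. Apply $V+c_V$ successively for the factors $V$
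of $Z$, and use \eqref{leib}. The terms in which every factor of $Z$ falls on the twice
differentiated $\phi$ add up to $PZ\phi$. Thus $PZ\phi$ is a combination, with bounded constant
coefficients, of terms
\[
Z_1b\;\p^2Z_2\phi\qquad\text{and}\qquad Q'(Z_1\phi,Z_2\phi).
\]
Here $Q'$ is null, the products $Z_1$ and $Z_2$ consist of disjoint sets of factors of $Z$, and
$Z_2$ omits at least one factor. So $Z_2\in\cZ_{k,l}$ and $Z_1\in\cZ_{2-k,2-l}$ for some
$(k,l)\ne(2,2)$.

By \eqref{comm}, $|\G Z_1\phi|\ls|\psi|_{2-k,2-l}$ and
$|\G\p Z_2\phi|\ls|\p\phi|_{k+1,l}\ls|\p\psi|_{k,l}$. Hence \eqref{nf} yields
\[
|PZ\phi|\ls\sum_{(k,l)\ne(2,2)}\Big\{\big(|b|_{2-k,2-l}+t^{-1}|\psi|_{2-k,2-l}\big)|\p^2\phi|_{k,l}
+t^{-1}|\p\phi|_{2-k,2-l}\,|\p\psi|_{k,l}\Big\}.
\]
Apply \eqref{bil} with $(f,u)=(b,\p\phi)$, $(\psi,\p\phi)$ and $(\p\phi,\psi)$, placing the weight
$\rho$ on $b$ or $\psi$ in each case.
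\end{proof}

\section{Global existence and the proof of Theorem \ref{main}}\label{s:end}

Let
\[
\mathcal E(t)=\sum_{Z\in\cZ_{2,2}}\int w\,e(Z\phi)\,dx,
\]
so that $\mathcal E\sim E^2$. Suppose that \eqref{boot} holds on $[1,T]$ for some $T<T^*$. On this
interval $\kappa E\le t^{-3/2}$, and Lemmas \ref{energy}, \ref{error} and \ref{coef} give
\[
\mathcal E'+F^2\le C\kappa E^2(E+F)\le Ct^{-3/2}E(E+F)\le F^2+C't^{-3/2}\mathcal E .
\]
By Gronwall's inequality and Lemma \ref{init},
\begin{equation}\label{final}
E(t)\le C_1\dl^{3/2-\ve_0}\le C_1\dl^{1+2\eta},\qquad 1\le t\le T,
\end{equation}
where $C_1$ depends only on $g$, $M$ and $\eta$. We take $C_1$ at least as large as the constant in
Lemma \ref{init}.

Choose $\dl_0$ so small that $C_1\dl_0^\eta\le\frac12$. Then \eqref{boot} holds strictly at $t=1$,
and \eqref{final} improves it by the factor $\frac12$. By continuity, \eqref{final} holds on all of
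$[1,T^*)$. Now \eqref{decay} shows that $\phi$, $\p\phi$ and $\p^2\phi$ are bounded on
$[1,T^*)\times\R^4$. Therefore $T^*=\infty$. Finally, inserting \eqref{final} in \eqref{decay} gives
\[
|\phi|\ls\dl^{3/2-\ve_0-\eta}t^{-1},\qquad|\p\phi|\ls\dl^{1-\ve_0}t^{-3/2}.
\]
This is \eqref{new}, and Theorem \ref{main} is proved.\qed

\end{document}
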